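\documentclass[oneside]{amsart}
\usepackage{amssymb,esint,enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tL}{\widetilde L}
\newcommand{\Bp}[1]{\textup{(B$_{#1}$)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title[Elliptic systems with form-bounded lower-order terms]{Gradient estimates and the fundamental solution for higher-order elliptic systems with form-bounded lower-order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Caccioppoli inequality and construct the fundamental solution for elliptic systems of order $2m$ whose sesquilinear form is only assumed to be bounded and coercive. Lower order terms of every order are allowed. We show that Meyers's reverse H\"older inequality can fail for such systems, and that it holds if and only if the operator satisfies a testing condition on polynomials of degree less than~$m$.
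\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A linear system of order $2m$ in divergence form, acting on functions $u:\R^d\to\C^N$, is given by
\begin{equation}\label{L}
Lu=\sum_{|\alpha|\le m}\sum_{|\beta|\le m}(-1)^{|\alpha|}\partial^\alpha(A_{\alpha,\beta}\,\partial^\beta u).
\end{equation}
When there are no lower order terms and the coefficients are bounded, interior gradient estimates may be found in \cite{Mey63,Cam80,AQ00}, and the fundamental solution in \cite{Bar16}. For $m=1$, singular lower order terms are treated in \cite{DHM18,Mou19,BHLMP22}, among many other papers; see \cite{MP26} for scalar equations with form-bounded drift.

The most general results known to us for arbitrary $m$ are those of Barton and Duffy \cite{BD23}. Write $a=m-|\alpha|$ and $b=m-|\beta|$. In addition to coercivity, they assume that
\begin{equation}\label{BD}
A_{\alpha,\beta}\in L^{d/(a+b)}(\R^d),\qquad A_{\alpha,\beta}=0\ \text{ unless }\max(a,b)<d/2,
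\end{equation}
or else the analogous condition with $L_t^\infty L_x^{(d-1)/(a+b)}$ and $\max(a,b)<(d-1)/2$. They leave open other classes of coefficients, as well as all terms with $\max(a,b)\geq d/2$. The latter include every lower order term when $d=2$, and the potential in $\Delta^2+A_{0,0}$ when $d\le4$.

In this paper we remove both restrictions and determine what each conclusion of \cite{BD23} actually requires. We let $L$ be any linear map from test functions to distributions that is \emph{local}, meaning that $\supp L\psi\subseteq\supp\psi$. This includes \eqref{L} with distributional coefficients. Fix a scale $R\in(0,\infty]$. Our hypotheses are the G\aa rding inequality
\begin{equation}\label{G}\tag{G}
\re\langle L\varphi,\varphi\rangle\ge\lambda\|\nabla^m\varphi\|_{L^2}^2
\end{equation}
with $\lambda>0$, and the bound
\begin{equation}\tag{B$_p$}
|\langle L\psi,\varphi\rangle|\le\Lambda_p\|\nabla^m\psi\|_{L^p}\|\nabla^m\varphi\|_{L^{p'}},
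\end{equation}
each required for all $\varphi,\psi\in C_c^\infty(Q)$ and all cubes $Q$ of side length $\ell(Q)\le R$. The operators of \cite{BD23} satisfy \eqref{G} and \Bp{p} with $R=\infty$ for all $p$ near~$2$. A finite value of $R$ admits lower order terms of all orders in all dimensions. By the Poincar\'e inequality it also admits the weak G\aa rding inequality of \cite{AQ00}.

\subsection{The Caccioppoli inequality and Meyers's reverse H\"older inequality}

Our first theorem contains both inequalities.

\begin{theorem}\label{thm:main}
Let $m\ge1$, $d\ge2$ and $1<p_-\le2\le p_+<\infty$. There is a $c>0$, depending only on $d$, $m$, $N$ and $p_\pm$, with the following property. Let $L$ be local and satisfy \eqref{G}, \Bp{2}, \Bp{p_-} and \Bp{p_+}. Let $I$ be the interval of all $p$ such that, for one choice of sign,
\[
\frac1p=\frac{1-\vartheta}2+\frac{\vartheta}{p_\pm}\quad\text{for some }\ 0\le\vartheta\le\frac{c\lambda}{\Lambda_{p_\pm}}.
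\]
Let $p,\mu\in I$, $0<q\le\infty$ and $0\le\varpi\le j\le m$. If $\varpi\geq1$, assume that $LP=0$ for all polynomials $P$ of degree less than~$\varpi$.

If $\ell=\ell(Q)\le R/4$, $1<\theta\le2$ and $u\in W^{m,\mu}_{\loc}(\theta Q)$, then
\begin{multline}\label{main}
\ell^{j-m}\|\nabla^ju\|_{L^p(Q)}\\
\le\frac{C}{(\theta-1)^\kappa}\Bigl(\|Lu\|_{\dot W^{-m,p}(\theta Q)}+\ell^{d/p-d/q+\varpi-m}\|\nabla^\varpi u\|_{L^q(\theta Q\setminus Q)}\Bigr).
\end{multline}
Here $C$ and $\kappa$ depend only on $d$, $m$, $N$, the exponents, $\lambda$, $\Lambda_2$ and $\Lambda_{p_\pm}$.
\end{theorem}

The choice $p_-=p_+=2$ gives the Caccioppoli inequality under \eqref{G} and \Bp{2} alone. Even for coefficients as in \eqref{BD}, the theorem extends the first main theorem of \cite{BD23}, which excludes both the case $p<2$ and the case $p=2$, $q<2$, $\varpi=0$. The linear dependence of $I$ on $\lambda/\Lambda_{p_+}$ is optimal (Remark~\ref{rmk:delta}), although we do not determine the best constant~$c$.

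One would like to reach some $p>2$ under \eqref{G} and \Bp{2} alone. This is impossible, and the next theorem identifies exactly what is needed.

\begin{theorem}\label{thm:iff}
Let $L$ be local and satisfy \eqref{G} and \Bp{2}. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There exist $p>2$ and $C$ such that, if $\ell(Q)\le R/4$ and $u\in W^{m,2}(2Q)$, then
\begin{equation}\label{Meyers}
\|\nabla^mu\|_{L^p(Q)}\le C\|Lu\|_{\dot W^{-m,p}(2Q)}+C\ell(Q)^{d/p-d/2-m}\|u\|_{L^2(2Q)}.
\end{equation}
\item $L$ satisfies \Bp{p} for some $p>2$.
\item There exist $p>2$ and $C$ such that, if $Q$ has center $X_Q$ and $\ell(Q)\le R$, if $|\beta|<m$, and if $e\in\C^N$ is a unit vector, then
\begin{equation}\label{test}
\|L((X-X_Q)^\beta e)\|_{\dot W^{-m,p}(Q)}\le C\ell(Q)^{|\beta|-m+d/p}.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, if $L$ annihilates polynomials of degree less than $m$, then \eqref{Meyers} holds for some $p>2$ with no further hypothesis. For coefficients that are functions, we obtain the sharp scale of Morrey conditions.

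\begin{theorem}\label{thm:Morrey}
Let $L$ be given by \eqref{L}, with bounded leading coefficients. Whenever $a+b\geq1$, suppose that for some $s=s_{\alpha,\beta}\in[1,\infty)$,
\begin{equation}\label{Morrey}
\Bigl(\fint_Q|A_{\alpha,\beta}|^s\Bigr)^{1/s}\le\Lambda\,\ell(Q)^{-a-b}\quad\text{for all $Q$ with }\ell(Q)\le R.
\end{equation}
Then \Bp{p} holds for all $p$ near $2$, provided that each $s$ satisfies
\begin{equation}\label{threshold}
\frac1s<\frac12+\frac{\min(a,b)}{\min(d,2\max(a,b))}.
\end{equation}

Conversely, suppose that $b\ge\max(a,1)$ and that $s\ge1$ gives equality in \eqref{threshold}. Then there is a scalar operator $(-\Delta)^m+(-1)^{|\alpha|}\partial^\alpha A_{\alpha,\beta}\partial^\beta$, with $|\alpha|=m-a$ and $|\beta|=m-b$, that satisfies \eqref{Morrey}, \eqref{G} and \Bp{2}, but satisfies \eqref{Meyers} for no $p>2$. Here $R=1$, and one may take $R=\infty$ if $b<d/2$.
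\end{theorem}

The case $a>b$ of the converse is obtained by passing to the adjoint. Both conditions of \cite{BD23} imply \eqref{Morrey} and \eqref{threshold}, and so does \eqref{BD} with weak Lebesgue spaces.

The idea of inverting the operator on $\R^d$ and applying the inverse to a truncated solution comes from \cite{BHLMP22,BD23}. There the error terms are expanded by the Leibniz rule and estimated by H\"older's inequality. We use only their supports, together with Widman's hole filling \cite{Wid71} and duality. In place of \v Sne\u\i berg's lemma we use a variant of Meyers's interpolation argument, which needs boundedness on only one side of~$2$. Condition \eqref{test} is modeled on the $T(1)$ theorem \cite{DJ84}. For $m=1$, form-bounded operators are described in \cite{MV06}, and for bounded coefficients the Meyers exponent is related to $L^p$ bounds on $L^{-1}$ in \cite{ABE25}.

\subsection{The fundamental solution}

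To invert $L$ on $\R^d$ we assume the hypotheses of the Lax--Milgram lemma in its own energy norm: for all $\varphi,\psi\in C_c^\infty(\R^d)$,
\begin{equation}\label{LM}
\|\varphi\|_L^2:=\re\langle L\varphi,\varphi\rangle\ge\lambda\|\nabla^m\varphi\|_{L^2}^2,\qquad|\langle L\psi,\varphi\rangle|\le\Lambda_*\|\psi\|_L\|\varphi\|_L.
\end{equation}
This follows from \eqref{G} and \Bp{2} if $R=\infty$. It also holds if $L$ is bounded and coercive on $W^{m,2}(\R^d)$, or if $L=(-\Delta)^m+A_{0,0}$ with $A_{0,0}\ge0$.

Let $\nu=m-d/2$. The energy space $V\subset W^{m,2}_{\loc}(\R^d)$ is defined in Section~\ref{sec:energy}. Its subspace $\cN=\{u\in V:\|u\|_L=0\}$ consists of polynomials of degree at most~$\nu$, so $\cN=\{0\}$ if $2m<d$.

\begin{theorem}\label{thm:E}
Let $L$ be local and satisfy \eqref{LM}, and \Bp{2} for some $R\in(0,\infty]$. There is a matrix-valued function $E^L\in L^1_{\loc}(\R^d\times\R^d)$ whose derivatives $E_{\alpha,\beta}=\partial_X^\alpha\partial_Y^\beta E^L(X,Y)$, $|\alpha|,|\beta|\le m$, have the following properties.
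\begin{enumerate}[label=\textup{(\roman*)}]
\item $E_{\alpha,\beta}$ is locally square integrable off the diagonal. It is locally integrable in $\R^d\times\R^d$ if $|\alpha|+|\beta|<2m$. Also, $E^{L^*}(Y,X)=E^L(X,Y)^*$.

\item Let $F\in L^2$ have compact support, and let $\partial^\beta F$ annihilate $\cN$, as is automatic if $|\beta|>\nu$. Then there is a $u\in V$ with $Lu=(-1)^{|\beta|}\partial^\beta F$ and
\[
\partial^\alpha u(X)=\int E_{\alpha,\beta}(X,Y)F(Y)\,dY.
\]
This holds, with absolute convergence, for almost every $X$ if $|\alpha|+|\beta|<2m$, and for almost every $X\notin\supp F$ otherwise. It determines $E_{\alpha,\beta}$ off the diagonal if $|\alpha|,|\beta|>\nu$, and determines $E^L$ if $\cN=\{0\}$.

\item If $|\alpha|,|\beta|>\nu$, $\ell(Q)\le R/4$, and $\Gamma$ is any cube disjoint from $2Q$, then
\[
\|E_{\alpha,\beta}\|_{L^2(Q\times\Gamma)}\le C\ell(Q)^{m-|\alpha|}\ell(\Gamma)^{m-|\beta|}.
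\]

\item Suppose that $R=\infty$. If $|\beta|=\nu$, then the formula in \textup{(ii)} holds for all compactly supported $F\in L^2$, with a solution $u\in W^{m,2}_{\loc}$.

Let \eqref{Meyers} hold for $L$ with exponent $p_1\ge2$, and for $L^*$ with exponent $p_2\geq 2$; the value $2$ is always allowed. Let $|\alpha|,|\beta|\ge\nu$, not both equal to~$\nu$. Let $r_1,r_2\in[2,\infty)$ satisfy $\frac1{r_1}\ge\frac1{p_1}-\frac ad$ and $\frac1{r_2}\ge\frac1{p_2}-\frac bd$. If $|\Gamma|=|Q|$ and $\Gamma\subset8Q\setminus4Q$, then
\[
\biggl(\fint_Q\Bigl(\fint_\Gamma|E_{\alpha,\beta}|^{r_2}\,dY\Bigr)^{r_1/r_2}dX\biggr)^{1/r_1}\le C\ell(Q)^{2m-d-|\alpha|-|\beta|}.
\]
\end{enumerate}
\end{theorem}

The second main theorem of \cite{BD23} gives the last bound with one of the two exponents equal to~$2$, and its cases $|\alpha|=\nu$ and $|\beta|=\nu$ rely on $L^p$ theory. Here those cases hold even when Meyers's inequality fails. We state (ii) only for square integrable data, whereas \cite{BD23} also treats data in other Lebesgue spaces.

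\subsubsection{Other approaches}
The constructions in \cite{Bar16,BD23} pass through the operator $\Delta^ML\Delta^M$. We instead show that the off-diagonal blocks of $L^{-1}$ are Hilbert--Schmidt operators. The iteration of the Caccioppoli and Poincar\'e inequalities that we use for this is due to Bebendorf and Hackbusch \cite{BH03}; see \cite{Ma23} for an abstract version that covers higher order problems. For second order systems without lower order terms, estimates in both variables at once appear in \cite{CGO17,GO19}. Our use of Minkowski's inequality in (iv) is as in \cite{GO19}.

\subsection{Outline}
Sections~\ref{sec:defs} and~\ref{sec:ineq} contain notation and standard inequalities. Section~\ref{sec:Cac} treats the Caccioppoli inequality and Section~\ref{sec:inv} treats invertibility. Theorems~\ref{thm:main}, \ref{thm:iff} and~\ref{thm:Morrey} are proved in Section~\ref{sec:Lp}, and Theorem~\ref{thm:E} in Section~\ref{sec:E}.

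\section{Definitions}\label{sec:defs}

\subsection{Basic notation}
Cubes are open, with sides parallel to the axes, and $\theta Q$ is the cube concentric with $Q$ of side length $\theta\ell(Q)$. The pairing $\langle f,g\rangle$ extends $\int f\cdot\overline g$. The Hardy--Littlewood maximal operator is denoted by~$M$. The constants $C$ and $\kappa$ may change from line to line.

\subsection{Function spaces}
For a distribution $T$ on a cube $Q$ and $1<p<\infty$, let
\[
\|T\|_{\dot W^{-m,p}(Q)}=\sup\{|\langle T,\varphi\rangle|:\varphi\in C_c^\infty(Q),\ \|\nabla^m\varphi\|_{L^{p'}}\le1\}.
\]
This is equivalent to the $Y^{-m,p}(Q)$ norm of \cite{BD23}. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
T=\sum_{|\gamma|=m}\partial^\gamma F_\gamma\ \text{ in }Q,\quad\text{with}\quad\|F_\gamma\|_{L^p(Q)}\le C\|T\|_{\dot W^{-m,p}(Q)}.
\end{equation}
We write $W^{\pm m,p}$ for the inhomogeneous Sobolev spaces on $\R^d$. With $J=(1-\Delta)^{1/2}$, the operator $J^m$ is an isomorphism $W^{m,p}\to L^p$ and $L^p\to W^{-m,p}$.

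\subsection{Elliptic operators}
Suppose that $L$ is local and satisfies \Bp{p}. If $\chi$ is a cutoff function and $\widetilde\chi=1$ near $\supp\chi$, then $\langle L(\chi\psi),\varphi\rangle=\langle L(\chi\psi),\widetilde\chi\varphi\rangle$. A partition of unity and the Poincar\'e inequality therefore show that \Bp{p} holds at every finite multiple of the scale~$R$, with a larger constant.

Thus $L$ extends by continuity to compactly supported functions in $W^{m,p}$. By mollification, the extension is local, does not depend on $p$, and inherits \Bp{p} and (if $p=2$) \eqref{G}. For $u\in W^{m,p}_{\loc}$ we define $Lu=L(\chi u)$ on any open set where $\chi=1$. The adjoint $L^*$ is local and satisfies \Bp{p'}. Translations and dilations preserve \eqref{G} and \Bp{p}, with the same constants and with $R$ rescaled.

\section{The Poincar\'e, Hardy and Fefferman--Phong inequalities}\label{sec:ineq}

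Let $U$ be a cube or an annulus. If $u\in W^{k,p}(U)$, there is a unique polynomial $P$ of degree less than $k$ with $\int_U\partial^\gamma(u-P)=0$ for all $|\gamma|<k$. By the Poincar\'e inequality, the derivatives of $u-P$ of order less than $k$ are controlled in $L^p(U)$ by $\nabla^ku$. For $\ell(Q)=1$ and $1\le\rho<\sigma\le2$, the constant for $U=\sigma Q\setminus\overline{\rho Q}$ is independent of $\rho$ and~$\sigma$ \cite[Section~3.3]{BD23}.

We also use the interpolation inequality on a cube $S$ of side length $h$,
\begin{equation}\label{interp}
\sum_{k\le m}h^{k-m}\|\nabla^kw\|_{L^2(S)}\le C\|\nabla^mw\|_{L^2(S)}+Ch^{-m-d/2}\|w\|_{L^1(S)},
\end{equation}
and Hardy's inequality for $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{Hardy}
\bigl\||X-X_0|^{-j}f\bigr\|_{L^2}\le C\|\nabla^jf\|_{L^2},\qquad0\le j<d/2.
\end{equation}

\begin{lemma}[{\cite[Chapter~V, Lemma~3.1]{Gia83}}]\label{lem:iter}
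Let $\Phi\geq0$ be bounded on $[\rho_0,\rho_1]$, and let $0\le\vartheta<1$. If $\Phi(\rho)\le\vartheta\Phi(\sigma)+K(\sigma-\rho)^{-\kappa}$ whenever $\rho_0\le\rho<\sigma\le\rho_1$, then $\Phi(\rho_0)\le C_{\vartheta,\kappa}K(\rho_1-\rho_0)^{-\kappa}$.
\end{lemma}

The next lemma is a local form of the Fefferman--Phong inequality \cite{Fef83}.

\begin{lemma}\label{lem:FP}
Let $\ell(Q_0)=1$, $j\ge1$ and $1<r<p<\infty$. Let $g\ge0$ be supported in $5Q_0$ and satisfy $(\fint_Sg^p)^{1/p}\le\ell(S)^{-j}$ for all cubes $S$ with $\ell(S)\le1$. Then $\|g\,Mf\|_{L^r}\le C\|\nabla^jf\|_{L^r}$ for all $f\in C_c^\infty(Q_0)$.
\end{lemma}

\begin{proof}
If $jp>d$, let $1/t=1/r-1/p$. Then $1/t>1/r-j/d$, and the claim follows from H\"older's inequality, the maximal theorem in $L^t$, and the Sobolev inequality.

If $jp\le d$, then $(\fint_Sg^p)^{1/p}\le C\ell(S)^{-j}$ for all cubes~$S$. Under this condition, with $0<j<d$ and $1<r<p$, the Riesz potential satisfies $\|g\,I_jF\|_{L^r}\le C\|F\|_{L^r}$ \cite[Theorem~1]{SW92}. Finally, $|f|\le CI_j|\nabla^jf|$, and hence $Mf\le CI_j|\nabla^jf|$ because $|X|^{j-d}$ is an $A_1$ weight.
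\end{proof}

\section{The Caccioppoli inequality}\label{sec:Cac}

Let $\ell(Q)=1$, $1\le\rho<\sigma\le2$ and $h=\sigma-\rho$. Put
\[
Q_i=(\rho+ih/8)Q,\qquad U=\sigma Q\setminus\overline{\rho Q},\qquad U'=Q_7\setminus\overline{Q_1}.
\]
Up to a null set, $U'$ is covered by at most $Ch^{-d}$ disjoint cubes $S$ of side length $h/32$ with $2S\subset U$. Choose real cutoff functions, with derivatives of order $k$ bounded by $C_kh^{-k}$, such that
\begin{gather*}
\eta\in C_c^\infty(Q_4),\quad\eta=1\text{ on }Q_3,\qquad\eta_1\in C_c^\infty(Q_5),\quad\eta_1=1\text{ on }Q_4,\\
\zeta\in C_c^\infty(U'),\quad\zeta=1\text{ on }Q_6\setminus Q_2.
\end{gather*}
By locality, $L(\eta u)=\eta_1L(\eta u)$. Since $(1-\zeta)(1-\eta)u$ vanishes in $Q_6$, we obtain
\begin{equation}\label{cut}
L(\eta u)=\eta_1Lu-\eta_1L(\zeta(1-\eta)u).
\end{equation}
This identity will replace the Leibniz rule.

\begin{lemma}\label{lem:Cac}
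Let $L$ be local and satisfy \eqref{G} and \Bp{2}, and let $U_1\Subset U_2$ be bounded open sets. If $w\in W^{m,2}_{\loc}(U_2)$ and $Lw=0$ in $U_2$, then
\[
\|w\|_{W^{m,2}(U_1)}\le C\|w\|_{L^1(U_2)}.
\]
The constant depends only on $U_1$, $U_2$, $\min(R,1)$, $d$, $m$, $N$, $\lambda$ and $\Lambda_2$.
\end{lemma}

\begin{proof}
By covering and rescaling we may take $U_1=Q$, $U_2=2Q$, $\ell(Q)=1$ and $R\ge2$. Let $1\le\rho<\sigma\le3/2$. Pairing \eqref{cut} with $\eta w$ gives
\[
\lambda\|\nabla^m(\eta w)\|_{L^2}^2\le\Lambda_2\|\nabla^m(\zeta(1-\eta)w)\|_{L^2}\|\nabla^m(\eta w)\|_{L^2}.
\]
Applying \eqref{interp} in each of the cubes $S$, we find that
\[
\int_{\rho Q}|\nabla^mw|^2\le C_0\int_{\sigma Q\setminus\rho Q}|\nabla^mw|^2+Ch^{-2m-d}\|w\|_{L^1(2Q)}^2,
\]
where $C_0$ does not depend on~$h$. Add $C_0\int_{\rho Q}|\nabla^mw|^2$ to both sides and divide by $C_0+1$. Lemma~\ref{lem:iter} bounds $\|\nabla^mw\|_{L^2(Q)}$, and \eqref{interp} bounds the lower order derivatives.
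\end{proof}

\section{Invertibility}\label{sec:inv}

We will apply the following lemma both to $L$ and to its inverse.

\begin{lemma}\label{lem:semigroup}
Let $1<p_0<\infty$. Let $B$ be a linear operator that is bounded on $L^2$ and on $L^{p_0}$, with $\re\langle Bf,f\rangle\ge k_0\|f\|_{L^2}^2$ for some $k_0>0$, and with $\|B\|_{L^{p_0}\to L^{p_0}}\le k_1$. Suppose that
\[
\frac1p=\frac{1-\vartheta}2+\frac\vartheta{p_0},\qquad0\le\vartheta\le\frac{k_0}{2(k_0+k_1)}.
\]
Then $B$ is invertible on $L^p$, with $B^{-1}=\int_0^\infty e^{-tB}\,dt$ and $\|B^{-1}\|_{L^p\to L^p}\le2/k_0$.
\end{lemma}

\begin{proof}
Define $e^{-tB}$ by its power series. Its norm on $L^{p_0}$ is at most $e^{k_1t}$. Differentiating $\|e^{-tB}f\|_{L^2}^2$ shows that its norm on $L^2$ is at most $e^{-k_0t}$. By the Riesz--Thorin theorem, its norm on $L^p$ is at most $e^{-((1-\vartheta)k_0-\vartheta k_1)t}\le e^{-k_0t/2}$. The integral therefore converges in operator norm, and it inverts $B$ because $B\int_0^Te^{-tB}\,dt=1-e^{-TB}$.
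\end{proof}

Now let $L$ be as in Theorem~\ref{thm:main}, with $\ell(Q)=1$ and $R\ge4$. Fix a real $\chi\in C_c^\infty(4Q)$ with $\chi=1$ on $3Q$, and define
\[
\tL u=\chi L(\chi u)+\lambda(1-\chi)J^{2m}((1-\chi)u).
\]
This operator is local and agrees with $L$ in $3Q$.

\begin{lemma}\label{lem:tL}
If $c$ is small enough, then $\tL:W^{m,p}\to W^{-m,p}$ and $\tL^*:W^{m,p'}\to W^{-m,p'}$ are isomorphisms for every $p\in I$. The inverses for different exponents agree on the intersection of their domains.
\end{lemma}

\begin{proof}
By \eqref{G} and the Poincar\'e inequality in $4Q$,
\[
\re\langle\tL u,u\rangle\ge\lambda\|\nabla^m(\chi u)\|_{L^2}^2+\lambda\|J^m((1-\chi)u)\|_{L^2}^2\ge c_0\lambda\|J^mu\|_{L^2}^2.
\]
Testing \eqref{G} and \Bp{p} with one fixed function shows that $\lambda\le C\Lambda_p$. Hence $B=J^{-m}\tL J^{-m}$ has norm at most $C\Lambda_p$ on $L^p$ for $p=p_-,2,p_+$. Apply Lemma~\ref{lem:semigroup} to $B$ and $B^*$. The inverses agree because they are given by the same formula.
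\end{proof}

In particular, $L$ satisfies \Bp{\mu} for all $\mu\in I$, so $Lu$ is defined for $u$ as in Theorem~\ref{thm:main}. Note also that Lemma~\ref{lem:Cac} applies to $\tL$ and $\tL^*$.

\section{$L^p$ bounds on solutions and their gradients}\label{sec:Lp}

\subsection{Proof of Theorem~\ref{thm:main}}
We rescale so that $\ell(Q)=1$, and begin with the homogeneous equation.

\begin{lemma}\label{lem:dual}
Let $p,\mu\in I$, and let $U_1\Subset U_2$ be bounded open sets. If $w\in W^{m,\mu}_{\loc}(U_2)$ and $\tL w=0$ in $U_2$, then $\|w\|_{W^{m,p}(U_1)}\le C\|w\|_{L^1(U_2)}$.
\end{lemma}

\begin{proof}
Let $\xi\in C_c^\infty(U_2)$ equal $1$ near $\overline{U_1}$. By locality, $T=\tL(\xi w)$ has compact support disjoint from $\overline{U_1}$. Choose bounded open sets with $\supp T\subset U_3\Subset U_4$ and $U_4\cap\overline{U_1}=\emptyset$; they can be chosen to depend only on~$\xi$.

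Let $g\in C_c^\infty(U_1)$, $|\gamma|\le m$, and $v=(\tL^*)^{-1}\partial^\gamma g$. By Lemma~\ref{lem:tL}, $v$ lies in $W^{m,2}\cap W^{m,\mu'}$, and $\|v\|_{W^{m,p'}}\le C\|g\|_{L^{p'}}$. Moreover $\tL^*v=0$ in $U_4$, and
\[
|\langle\partial^\gamma w,g\rangle|=|\langle\xi w,\tL^*v\rangle|=|\langle T,v\rangle|\le C\|\xi w\|_{W^{m,\mu}}\|v\|_{W^{m,\mu'}(U_3)}.
\]
Suppose we know that
\begin{equation}\label{v}
\|v\|_{W^{m,\mu'}(U_3)}\le C\|v\|_{L^1(U_4)}.
\end{equation}
The right side is at most $C\|g\|_{L^{p'}}$, so by duality
\begin{equation}\label{w}
\|w\|_{W^{m,p}(U_1)}\le C\|\xi w\|_{W^{m,\mu}}.
\end{equation}

If $\mu=2$, then \eqref{v} is Lemma~\ref{lem:Cac}, and \eqref{w} and Lemma~\ref{lem:Cac} prove the present lemma. The same argument proves it for $\tL^*$, with $(\mu,p)$ replaced by $(2,\mu')$, for any $\mu\in I$. That statement gives \eqref{v}, and hence \eqref{w}, for every $\mu\in I$. Taking $p=2$ in \eqref{w} shows that $w\in W^{m,2}_{\loc}(U_2)$, which returns us to the case $\mu=2$.
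\end{proof}

Let $u\in W^{m,\mu}_{\loc}(2Q)$ with $Lu\in\dot W^{-m,p}(2Q)$. Take $\xi\in C_c^\infty(2Q)$ equal to $1$ on $\frac32Q$, and put $u_1=\tL^{-1}(\xi Lu)$. Then $\|u_1\|_{W^{m,p}}\le C\|Lu\|_{\dot W^{-m,p}(2Q)}$. The function $u-u_1$ lies in $W^{m,\min(p,\mu)}_{\loc}(2Q)$ and solves $\tL(u-u_1)=0$ in $\frac32Q$. By Lemma~\ref{lem:dual},
\begin{equation}\label{interior}
\|u\|_{W^{m,p}(Q)}\le C\|Lu\|_{\dot W^{-m,p}(2Q)}+C\|u\|_{L^1(2Q)}.
\end{equation}
After rescaling, this applies to every cube $S$ with $\ell(S)\le1$, with constant $C\ell(S)^{-\kappa}$.

Now let $u$ be as in the theorem. We may assume that $K=\|Lu\|_{\dot W^{-m,p}(\theta Q)}$ is finite. Then $u\in W^{m,p}_{\loc}(\theta Q)$ by \eqref{interior}. Let $1\le\rho<\sigma\le(1+\theta)/2$, and use the notation of Section~\ref{sec:Cac}. By Lemma~\ref{lem:tL} and \eqref{cut},
\[
\|\eta u\|_{W^{m,p}}\le C\|L(\eta u)\|_{W^{-m,p}}\le Ch^{-\kappa}\bigl(K+\|u\|_{W^{m,p}(U')}\bigr).
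\]
Applying \eqref{interior} in the cubes $S$ that cover $U'$ gives
\[
\|u\|_{W^{m,p}(\rho Q)}\le Ch^{-\kappa}\bigl(K+\|u\|_{L^1(U)}\bigr).
\]
We may subtract from $u$ any polynomial of degree less than $\varpi$ without changing $Lu$. The Poincar\'e inequality in $U$ therefore yields
\[
\Phi(\rho):=\sum_{j=\varpi}^m\|\nabla^ju\|_{L^p(\rho Q)}\le Ch^{-\kappa}\bigl(K+\|\nabla^\varpi u\|_{L^1(U)}\bigr).
\]
For $q\ge1$, the bound \eqref{main} follows from H\"older's inequality. For $q<1$, define $\tau\in(0,1)$ by $1=(1-\tau)/p+\tau/q$. Then $\|\nabla^\varpi u\|_{L^1(U)}\le\Phi(\sigma)^{1-\tau}\|\nabla^\varpi u\|_{L^q(U)}^\tau$, and Young's inequality gives
\[
\Phi(\rho)\le\tfrac12\Phi(\sigma)+Ch^{-\kappa/\tau}\bigl(K+\|\nabla^\varpi u\|_{L^q(\theta Q\setminus Q)}\bigr).
\]
Lemma~\ref{lem:iter} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:iff}}
Theorem~\ref{thm:main}, with $p_-=2$, shows that (b) implies~(a). Applying \Bp{p} to $\chi(X)(X-X_Q)^\beta e$, where $\chi\in C_c^\infty(2Q)$ equals $1$ on $Q$, shows that (b) implies~(c). Recall that it is enough to prove (b) with $R$ replaced by a fixed fraction of~$R$.

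\subsubsection{Condition \textup{(a)} implies \textup{(b)}}
Let $\ell(Q)=1$ and $R\ge4$. Let $D:\dot W^{-m,2}(2Q)\to W_0^{m,2}(2Q)$ be the inverse of $L$ given by the Lax--Milgram lemma. Fix a real $\chi\in C_c^\infty(Q)$ with $\chi=1$ on $\frac12Q$, and define
\[
\mathcal Sf=\chi D(\chi f)+(1-\chi)J^{-2m}((1-\chi)f).
\]
This operator is bounded $W^{-m,2}\to W^{m,2}$. It is also bounded $W^{-m,p}\to W^{m,p}$. Indeed, $u=D(\chi f)$ satisfies $\|u\|_{W^{m,2}(2Q)}\le C\|f\|_{W^{-m,p}}$, and then $\|u\|_{W^{m,p}(Q)}\le C\|f\|_{W^{-m,p}}$ by \eqref{Meyers}.

Since $Lu=\chi f$ in $2Q$ and $\chi f$ is supported in $Q$, the bound \Bp{2} gives $\|\chi f\|_{W^{-m,2}}\le C\|\nabla^mu\|_{L^2(2Q)}$. Hence
\[
\re\langle\mathcal Sf,f\rangle\ge\lambda\|\nabla^mu\|_{L^2(2Q)}^2+\|J^{-m}((1-\chi)f)\|_{L^2}^2\ge c_0\|J^{-m}f\|_{L^2}^2.
\]
Apply Lemma~\ref{lem:semigroup} to $J^m\mathcal SJ^m$. We obtain an $r>2$, independent of $Q$, such that $\|f\|_{W^{-m,r}}\le C\|\mathcal Sf\|_{W^{m,r}}$ whenever $f\in W^{-m,2}$ and $\mathcal Sf\in W^{m,r}$.

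If $\psi\in C_c^\infty(\frac12Q)$, then $f=L\psi$ is supported in $\frac12Q$ by locality. Thus $\chi f=f$ and $\mathcal Sf=\psi$. It follows that $\|L\psi\|_{W^{-m,r}}\le C\|\nabla^m\psi\|_{L^r}$, which is \Bp{r} in $\frac12Q$.

\subsubsection{Condition \textup{(c)} implies \textup{(b)}}
We prove \Bp{r} for each $2<r<p$. Let $\ell(Q_0)=1$, $R\ge6$, and $\psi,\varphi\in C_c^\infty(Q_0)$. Write $[T]_Q=|Q|^{-1/2}\|T\|_{\dot W^{-m,2}(Q)}$, and set
\[
H(X)=\sup\{[L\psi]_Q:X\in Q,\ \ell(Q)\le3\}.
\]

\emph{Step 1.} We show that
\begin{equation}\label{step1}
|\langle L\psi,\varphi\rangle|\le C\bigl(\|\nabla^m\psi\|_{L^2}+\|H\|_{L^r(5Q_0)}\bigr)\|\nabla^m\varphi\|_{L^{r'}}.
\end{equation}
Let $\phi=\Delta^m\phi_0$, where $\phi_0\in C_c^\infty(B(0,1))$ is real and radial, normalized so that $\int_0^\infty\widehat\phi(t\xi)^2\,dt/t=1$ for $\xi\ne0$. Let $\phi_t=t^{-d}\phi(\cdot/t)$. Calder\'on's formula reads
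\[
\varphi=\Psi*\varphi+\int_0^1\phi_t*\phi_t*\varphi\,\frac{dt}t,
\]
where $\Psi$ is a Schwartz function and the integral converges in every $C^k$ norm. Since $L\psi$ is supported in $Q_0$, the first term contributes at most $C\|\nabla^m\psi\|_{L^2}\|\varphi\|_{L^1}$ to $\langle L\psi,\varphi\rangle$.

For $0<t<1$ let $f(Y,t)=t^m\phi_t*L\psi(Y)$ and $g(Y,t)=t^{-m}\phi_t*\varphi(Y)$, and extend both by zero. By \cite[Theorem~1]{CMS85}, the second term contributes at most
\[
\iint|f||g|\,\frac{dY\,dt}t\le C\int_{\R^d}\mathcal Cf\,\mathcal Ag,
\]
where
\[
\mathcal Cf(X)^2=\sup_{Q\ni X}\int_0^{\ell(Q)}\!\!\fint_Q|f|^2\,\frac{dY\,dt}t,\qquad\mathcal Ag(X)^2=\iint_{|Y-X|<t}|g|^2\,\frac{dY\,dt}{t^{d+1}}.
\]
The function $g$ is a linear combination of the convolutions $(\partial^\gamma\phi_0)_t*\partial^\gamma\varphi$, $|\gamma|=m$, whose kernels have mean zero. So $\|\mathcal Ag\|_{L^{r'}}\le C\|\nabla^m\varphi\|_{L^{r'}}$ by the Littlewood--Paley inequality for the area integral \cite[Chapter~I]{Ste93}. Also, $\mathcal Ag$ vanishes outside $5Q_0$.

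If $\ell(Q)\le1$, represent $L\psi$ in $3Q$ by \eqref{HB} with exponent~$2$. Then $f=\sum_\gamma(\partial^\gamma\phi)_t*F_\gamma$ on $Q\times(0,\ell(Q))$, and Plancherel's theorem bounds the integral in the definition of $\mathcal Cf$ by $C[L\psi]_{3Q}^2$. If $\ell(Q)>1$, Plancherel's theorem bounds it by $C\|L\psi\|_{W^{-m,2}}^2$. Thus $\mathcal Cf\le CH+C\|\nabla^m\psi\|_{L^2}$, and \eqref{step1} follows.

\emph{Step 2.} We bound $H$ pointwise. Let $e_1,\dots,e_N$ be the standard basis of $\C^N$. For $0\le k<m$ define
\[
\tau_k(Q)=\sum_{|\beta|\le k}\sum_{i=1}^N\ell(Q)^{k-|\beta|}[L((X-X_Q)^\beta e_i)]_Q,\qquad g_k(X)=\sup_{Q\ni X,\ \ell(Q)\le3}\tau_k(Q).
\]
Given $Q$, let $P$ be the polynomial of degree less than $m$ with $\int_{2Q}\partial^\gamma(\psi-P)=0$ for $|\gamma|<m$. A cutoff, \Bp{2} and the Poincar\'e inequality give $[L(\psi-P)]_Q\le C(\fint_{2Q}|\nabla^m\psi|^2)^{1/2}$. The coefficient of $(X-X_Q)^\beta$ in $P$ is at most $C\sum_{k=|\beta|}^{m-1}\ell(Q)^{k-|\beta|}\fint_{2Q}|\nabla^k\psi|$, so $[LP]_Q\le C\sum_k\tau_k(Q)\fint_{2Q}|\nabla^k\psi|$. Therefore
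\begin{equation}\label{step2}
H\le CM(|\nabla^m\psi|^2)^{1/2}+C\sum_{k<m}g_k\,M(\nabla^k\psi).
\end{equation}

\emph{Step 3.} We show that $(\fint_Sg_k^p)^{1/p}\le C\ell(S)^{k-m}$ if $\ell(S)\le1$. By \eqref{test} and \eqref{HB}, we may write $L((X-X_S)^\delta e_i)$ in $3S$ as a sum of $m$th order derivatives of an array $F_{\delta,i}$, extended by zero outside $3S$, with
\[
\|F_{\delta,i}\|_{L^p}\le C\ell(S)^{|\delta|-m+d/p}\qquad(|\delta|<m).
\]
Let $Q$ meet $S$. If $\ell(Q)\ge\ell(S)$, then \eqref{test} and H\"older's inequality give $\tau_k(Q)\le C\ell(S)^{k-m}$. Otherwise $Q\subset3S$, and expanding $(X-X_Q)^\beta$ in powers of $X-X_S$ gives
\[
\tau_k(Q)\le C\sum_{|\delta|\le k}\sum_i\ell(S)^{k-|\delta|}\Bigl(\fint_Q|F_{\delta,i}|^2\Bigr)^{1/2}.
\]
The claim follows from the maximal theorem in $L^{p/2}$.

By Step~3, Lemma~\ref{lem:FP} applies to a multiple of $g_k\mathbf 1_{5Q_0}$ with $j=m-k$. Since $r>2$, the bound \eqref{step2} gives $\|H\|_{L^r(5Q_0)}\le C\|\nabla^m\psi\|_{L^r}$. Now \eqref{step1} is \Bp{r} in $Q_0$. \qed

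\subsection{Morrey coefficients and counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:Morrey}]
Consider one lower order coefficient $A=A_{\alpha,\beta}$. By symmetry we may assume $a\le b$. Rescale so that $\psi$ and $\varphi$ are supported in a unit cube $Q_0$ and $R\ge1$.

If $2b\le d$, then \eqref{threshold} says that $s(a+b)/b>2$. Write $|A|=g_ag_b$, where $g_j=|A|^{j/(a+b)}$ and $g_0=1$. For $j\in\{a,b\}$ with $j\geq1$, Lemma~\ref{lem:FP} applies to a multiple of $g_j\mathbf 1_{Q_0}$, with exponent $s(a+b)/j>2$. So for $p$ near $2$,
\[
\int|A||\partial^\beta\psi||\partial^\alpha\varphi|\le\|g_b\partial^\beta\psi\|_{L^p}\|g_a\partial^\alpha\varphi\|_{L^{p'}}\le C\Lambda\|\nabla^m\psi\|_{L^p}\|\nabla^m\varphi\|_{L^{p'}}.
\]
If $2b>d$, then \eqref{threshold} says that $1/s'>1/2-a/d$. For $p$ near $2$, the Sobolev inequality bounds $\|\partial^\beta\psi\|_{L^\infty}$ by $\|\nabla^m\psi\|_{L^p}$ and $\|\partial^\alpha\varphi\|_{L^{s'}}$ by $\|\nabla^m\varphi\|_{L^{p'}}$. The same conclusion follows.

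For the converse, let $n=\min(d,2b)$, so that $1/s=1/2+a/n$ and $a\le n/2$. Write $X=(x,y)\in\R^n\times\R^{d-n}$. Let $\partial^\alpha=\partial_1^{m-a}$, let $|\beta|=m-b$, and define
\[
A(X)=\frac{\mathbf 1_{|X|<1}}{|x|^{n/2+a}\log^2(e/|x|)},\qquad L=(-\Delta)^m+\varepsilon(-1)^{|\alpha|}\partial^\alpha A\partial^\beta.
\]
The function $|x|^{-n}\log^{-2s}(e/|x|)$ is integrable over $|x|<1$, so $(\fint_QA^s)^{1/s}\le C\ell(Q)^{-n/2-a}$ for every cube. This gives \eqref{Morrey} with $R=1$, and with $R=\infty$ if $n=2b$.

For $0\le j\le n/2$ and an integer $i\ge j$ we have
\[
\int_{|x|<1}\frac{|f(x)|^2}{|x|^{2j}\log^2(e/|x|)}\,dx\le C\|f\|_{W^{i,2}(\R^n)}^2.
\]
Indeed, for $i<n/2$ this follows from \eqref{Hardy}; for $i>n/2$ the function $f$ is bounded; and for $i=n/2$ it follows from the critical Hardy inequality, which is the case $j=i=n/2$ \cite{ET99}. Apply this for each $y$, after a cutoff, to $\partial^\beta\psi$ with $(j,i)=(n/2,b)$ and to $\partial^\alpha\varphi$ with $j=i=a$. We obtain
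\[
\int A\,|\partial^\beta\psi||\partial^\alpha\varphi|\le C\|\partial^\beta\psi\|_{W^{b,2}(B(0,2))}\|\partial^\alpha\varphi\|_{W^{a,2}(B(0,2))}.
\]
The Poincar\'e inequality gives \Bp{2} with $R=1$. If $b<d/2$, then \eqref{Hardy} gives it with $R=\infty$. For small $\varepsilon>0$, \eqref{G} holds as well.

Choose a real $\phi\in C_c^\infty(\{1<|x|<2\})$ with $\int|x|^{-n/2-a}\partial^\alpha\phi\,dx\ne0$, and a bump function $\omega(y)$ of integral $1$ with small support. (If $n=d$, let $\omega=1$.) For small $t$, the functions $\varphi_t(X)=\phi(x/t)\omega(y)$ are supported in a fixed cube centered at the origin, and
\[
|\langle L(X^\beta),\varphi_t\rangle|\ge c_0\,t^{n/2-m}\log^{-2}(1/t),\qquad\|\nabla^m\varphi_t\|_{L^{p'}}\le Ct^{n/p'-m}.
\]
If $p>2$, the ratio tends to infinity as $t\to0$. Thus \eqref{test} fails for every $p>2$, and by Theorem~\ref{thm:iff} so does \eqref{Meyers}.
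\end{proof}

\begin{remark}
When $m=a=b=1$ the failure can be seen in a single solution. Here $n=2$, and $u=1/\log(e/|x|)$ is a $W^{1,2}$ solution of $-\Delta u+2Au=0$ in the unit ball. Its gradient, of size $|x|^{-1}\log^{-2}(e/|x|)$, is not locally in $L^p$ for any $p>2$.
\end{remark}

\begin{remark}\label{rmk:delta}
Let $d\ge3$, $k=(d-2)/2$ and $K\ge1$, and consider
\[
Lu=-\Delta u-K|X|^{-2}(X\cdot\nabla u+ku).
\]
The lower order part is skew-symmetric, so $\lambda=1$. By Hardy's inequality in $L^p$ and $L^{p'}$, we may take $\Lambda_{p_+}=CK$ for a fixed $p_+\in(2,d)$. Let $z>0$ solve $z^2+Kz=k^2$, so that $z<\min(k,k^2/K)$. Then $u=|X|^{z-k}$ lies in $W^{1,2}_{\loc}$ and solves $Lu=0$ away from the origin. It is a solution in $\R^d$, since a point has capacity zero. But $\nabla u\notin L^p_{\loc}$ if $1/2-1/p\ge z/d$. So in general the gain in integrability is at most of order $\lambda/\Lambda_{p_+}$.
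\end{remark}

\section{The fundamental solution}\label{sec:E}

Throughout this section $L$ is as in Theorem~\ref{thm:E}. We let $\cP$ be the space of polynomials of degree at most $\nu$, with $\cP=\{0\}$ if $\nu<0$.

\subsection{The energy space}\label{sec:energy}
Fix a unit cube $Q_*$. Let $V$ be the completion of $C_c^\infty(\R^d)$ in the norm $(\|\varphi\|_L^2+\|\varphi\|_{L^2(Q_*)}^2)^{1/2}$. By \eqref{LM}, the form of $L$ extends to a bounded form $\cB$ on $V$. By the Poincar\'e inequality, $V$ maps continuously into $W^{m,2}_{\loc}$, and $\cB(u,\varphi)=\langle Lu,\varphi\rangle$ for test functions~$\varphi$. The map is injective: if the image of $u$ is zero, then $\cB(u,\cdot)=0$, and so $\|u\|_L=0$.

By \Bp{2}, $V$ contains all compactly supported $W^{m,2}$ functions. By density,
\begin{equation}\label{form}
\cB(u,v)=\langle Lu,v\rangle\quad\text{if $u,v\in V$ and $Lu$ has compact support.}
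\end{equation}
From \eqref{Hardy} we obtain, for $u\in V$ and $X_0\in\R^d$,
\begin{equation}\label{HardyV}
\sum_{\nu<k\le m}\int|X-X_0|^{2k-2m}|\nabla^ku|^2\le C\|\nabla^mu\|_{L^2}^2\le C\|u\|_L^2.
\end{equation}
Hence $\cN\subseteq\cP$. By \eqref{LM}, both $L$ and $L^*$ annihilate~$\cN$.

If $R=\infty$, then $\cN=\cP$. To see this, let $P\in\cP$ and let $\chi\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. The functions $\nabla^m(\chi(2^{-i}X)P)$, $i\geq1$, have disjoint supports and bounded $L^2$ norms. So $\varphi_n=\frac1n\sum_{i=n+1}^{2n}\chi(2^{-i}X)P$ satisfies $\|\varphi_n\|_L\le Cn^{-1/2}$ and equals $P$ on $B(0,2^n)$.

Let $\pi$ be the projection onto $\cN$ that is orthogonal in $L^2(Q_*)$, and let $V_0=\{u\in V:\pi u=0\}$. On $V_0$, the seminorm $\|\cdot\|_L$ is an equivalent norm. Otherwise there would be $u_n\in V_0$ with $\|u_n\|_{L^2(Q_*)}=1$ and $\|u_n\|_L\to0$, and by Rellich's theorem a subsequence would converge in $V$ to a nonzero element of $\cN\cap V_0$. We equip $V_0$ with the Hilbert norm $\|\cdot\|_L$.

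For compactly supported $f\in W^{-m,2}$, the Lax--Milgram lemma gives a unique $\Pi f\in V_0$ with $\cB(\Pi f,v)=\langle f,v\rangle$ for all $v\in V_0$. Taking $v=\varphi-\pi\varphi$ shows that
\begin{equation}\label{LPi}
L\Pi f-f\in\mathbf 1_{Q_*}\cN,\qquad\text{and}\qquad L\Pi f=f\ \text{ if $f$ annihilates }\cN.
\end{equation}
The corresponding operator $\Pi^*$ for $L^*$ satisfies $\langle\Pi f,g\rangle=\langle f,\Pi^*g\rangle$. Let $E^L$ be the Schwartz kernel of~$\Pi$. Then $E^{L^*}(Y,X)=E^L(X,Y)^*$, and $E_{\alpha,\beta}$ is the kernel of $\Pi_{\alpha,\beta}=(-1)^{|\beta|}\partial^\alpha\Pi\partial^\beta$.

\subsection{Mixed derivatives}
Let $\omega_\alpha(Q)$ be the norm of the map $u\mapsto\partial^\alpha u$ from $V_0$ to $L^2(Q)$. By \eqref{HardyV},
\begin{equation}\label{omega}
\omega_\alpha(Q)\le C\ell(Q)^{m-|\alpha|}\quad\text{if }|\alpha|>\nu.
\end{equation}
For $F\in L^2(\Gamma)$, extended by zero, testing the equation for $\Pi\partial^\beta F$ with the solution itself gives
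\begin{equation}\label{energy}
\|\Pi\partial^\beta F\|_L\le\omega_\beta(\Gamma)\|F\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:HS}
Let $\ell(Q)\le R/4$, and let $\Gamma$ be a cube disjoint from $2Q$. Then $\mathbf 1_Q\Pi_{\alpha,\beta}\mathbf 1_\Gamma$ is a Hilbert--Schmidt operator on $L^2$, and
\[
\|E_{\alpha,\beta}\|_{L^2(Q\times\Gamma)}\le C\bigl(\ell(Q)^{m-|\alpha|}+\omega_\alpha(Q)\bigr)\,\omega_\beta(\Gamma),
\]
where $C$ depends only on $d$, $m$, $N$, $\lambda$ and $\Lambda_2$.
\end{lemma}

\begin{proof}
Let $Z$ be the closed subspace of all $u\in V_0$ such that $Lu$ agrees in $2Q$ with an element of $\mathbf 1_{Q_*}\cN$. By \eqref{LPi}, $\Pi\partial^\beta F\in Z$ if $F\in L^2(\Gamma)$. By \eqref{energy}, it suffices to bound the Hilbert--Schmidt norm of the map $T:Z\to L^2(Q)$, $Tu=\partial^\alpha u$, by $C(\ell(Q)^{m-|\alpha|}+\omega_\alpha(Q))$.

Let $Z_0$ consist of those $u\in Z$ with $Lu=0$ in $2Q$ and $\int_{2Q}\partial^\gamma u=0$ for $|\gamma|<m$. Its codimension in $Z$ is bounded in terms of $d$, $m$ and $N$. So its orthogonal complement contributes at most $C\omega_\alpha(Q)$.

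To treat $Z_0$, rescale so that $\ell(Q)=1$. Then $\|u\|_{W^{m,2}(2Q)}\le C\|u\|_L$ on $Z_0$. Let $Q^i=(1+i/d)Q$. For $n\ge1$, divide each of $Q^1,\dots,Q^d$ into $n^d$ congruent subcubes, and let $Z_n$ consist of those $u\in Z_0$ with mean zero on all of them. Its codimension in $Z_0$ is at most $dNn^d$. For $u\in Z_n$, Lemma~\ref{lem:Cac} and the Poincar\'e inequality give
\[
\|u\|_{W^{m,2}(Q^{i-1})}\le C\|u\|_{L^2(Q^i)}\le Cn^{-1}\|u\|_{W^{m,2}(Q^i)},\qquad1\le i\le d.
\]
Thus $T$ has norm at most $Cn^{-d}$ on $Z_n$. By the min-max principle, the $j$th singular value of $T$ on $Z_0$ is at most $C/j$. These numbers are square summable.
\end{proof}

The lemma shows that $E_{\alpha,\beta}$ is locally square integrable off the diagonal and represents $\Pi_{\alpha,\beta}F$ outside $\supp F$. Together with \eqref{omega}, it proves (iii).

\subsection{The diagonal and uniqueness}
Let $|\alpha|+|\beta|<2m$, and fix a large cube~$K$. If $Q\subset K$, then $\omega_\gamma(Q)\le C$ for $|\gamma|=m$. The embedding $W^{1,2}(K)\subset L^{2d/(d-1)}(K)$ gives $\omega_\gamma(Q)\le C_K\ell(Q)^{1/2}$ for $|\gamma|<m$.

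Consider pairs $(Q,\Gamma)$ of dyadic subcubes of $K$ of generation~$n$. Let $\mathcal T_n$ be the set of pairs whose closures meet. Let $\mathcal W_n$ be the set of pairs whose closures are disjoint but whose parents form a pair in $\mathcal T_{n-1}$. For each $n$, the products $Q\times\Gamma$ from $\mathcal W_1,\dots,\mathcal W_n$ and $\mathcal T_n$ tile $K\times K$. Each cube belongs to a bounded number of pairs.

By Lemma~\ref{lem:HS}, $\|E_{\alpha,\beta}\|_{L^2(Q\times\Gamma)}\le C_K2^{-n/2}$ for $(Q,\Gamma)\in\mathcal W_n$; in the finitely many generations where the cubes are too large, we subdivide them first. Summing over $n$, the off-diagonal kernel $|E_{\alpha,\beta}|$ defines a bounded operator on $L^2(K)$. In particular it is integrable on $K\times K$. By \eqref{energy}, the remainder $\sum_{\mathcal T_n}\mathbf 1_Q\Pi_{\alpha,\beta}\mathbf 1_\Gamma$ has norm at most $C_K2^{-n/2}$, which tends to zero. So $\Pi_{\alpha,\beta}$ is given by integration against this kernel.

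This proves (i). With \eqref{LPi}, it also proves the formula in (ii). If $u\in V$ and $Lu=0$, then $u\in\cN$ by \eqref{form}. So the solution in (ii) is unique modulo $\cN\subseteq\cP$, which gives the uniqueness assertions.

\subsection{Even dimensions}
From now on $R=\infty$. In this subsection $d$ is even and $\nu\ge0$; in all other cases no multiindex has length~$\nu$. We will normalize the derivatives of order $\nu$ at infinity.

\begin{lemma}\label{lem:tau}
Let $u\in V$, let $Lu$ be supported in $B(X_0,r)$, and let $|\alpha|=\nu$. Then
\[
\tau_\alpha(u)=\lim_{t\to\infty}\fint_{t<|X-X_0|<2t}\partial^\alpha u
\]
exists and does not depend on $X_0$. If $Q\subset B(X_0,r)$ is a cube, then
\[
\Bigl|\fint_Q\partial^\alpha u-\tau_\alpha(u)\Bigr|\le C\|\nabla^mu\|_{L^2},
\]
where $C$ depends on $r$ and $Q$ only through $r/\ell(Q)$.
\end{lemma}

\begin{proof}
Take $X_0=0$. For $t\ge r$, let $U_t=\{t<|X|<2t\}$ and
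\[
\mathcal E(t)=\sum_{\nu<k\le m}\int_{|X|>t}|X|^{2k-2m}|\nabla^ku|^2.
\]
Choose $P\in\cP$ so that $v=u-P$ satisfies $\int_{U_t}\partial^\gamma v=0$ for $|\gamma|\le\nu$. Let $\eta$ be a cutoff at scale $t$ that is $0$ for $|X|<1.4t$ and $1$ for $|X|>1.6t$. Let $\zeta\in C_c^\infty(U_t)$ be a cutoff at scale $t$ that is $1$ for $1.2t<|X|<1.8t$.

Then $\eta v=v-(1-\eta)v\in V$. By \eqref{form} and locality, $\cB(v,\eta v)=0$ and $\cB((1-\zeta)(1-\eta)v,\eta v)=0$. Hence $\cB(\eta v,\eta v)=-\cB(\zeta(1-\eta)v,\eta v)$. Using \eqref{HardyV}, then \eqref{G} and \Bp{2}, and then the Poincar\'e inequality in $U_t$, we get
\[
\mathcal E(2t)\le C\|\nabla^m(\eta v)\|_{L^2}^2\le C\|\nabla^m(\zeta(1-\eta)v)\|_{L^2}^2\le C\bigl(\mathcal E(t)-\mathcal E(2t)\bigr).
\]
Filling the hole and iterating, we find an $\varepsilon>0$ such that $\mathcal E(t)\le C(r/t)^{2\varepsilon}\|\nabla^mu\|_{L^2}^2$.

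The weight attached to $k=\nu+1$ is $|X|^{2-d}$. So by the Poincar\'e inequality, the mean oscillation of $\partial^\alpha u$ on $\{t<|X|<8t\}$ is at most $C\mathcal E(t)^{1/2}$. Summing over dyadic $t$ shows that the limit exists, is independent of the center, and differs from $\fint_{U_r}\partial^\alpha u$ by at most $C\|\nabla^mu\|_{L^2}$. Finally, \eqref{HardyV} and the Poincar\'e inequality in $B(0,2r)$ compare the averages over $U_r$ and~$Q$.
\end{proof}

By \eqref{LPi} and Lemma~\ref{lem:tau}, $f\mapsto\tau_\alpha(\Pi f)$ is bounded on the elements of $W^{-m,2}$ supported in any fixed ball. Thus $\tau_\alpha(\Pi f)=\int c_\alpha f$ for a matrix-valued $c_\alpha\in W^{m,2}_{\loc}$. Let $c_\alpha^\sharp$ be the corresponding function for~$L^*$. We now replace $E^L$ by
\[
E^L(X,Y)-\sum_{|\gamma|=\nu}\frac{X^\gamma}{\gamma!}c_\gamma(Y)-\sum_{|\gamma|=\nu}\frac{Y^\gamma}{\gamma!}c_\gamma^\sharp(X)^*,
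\]
and do the same for $L^*$. Properties (i) and (iii) are unaffected. So is (ii), because the function $u$ there changes by an element of $\cP=\cN$.

Let $|\alpha|=\nu<|\beta|$, and let $|\Gamma|=|Q|$ with $\Gamma\subset10Q\setminus2Q$. Then $E_{\alpha,\beta}$ is the kernel of $F\mapsto\partial^\alpha u-\tau_\alpha(u)$, where $u=(-1)^{|\beta|}\Pi\partial^\beta F$. By Lemma~\ref{lem:tau}, \eqref{omega} and \eqref{energy}, the function $\fint_QE_{\alpha,\beta}(X,\cdot)\,dX$ has norm at most $C\ell(Q)^{m-|\beta|}$ in $L^2(\Gamma)$. The Poincar\'e inequality in $X$ and (iii) control the difference between $E_{\alpha,\beta}$ and this average. Since $d/2=m-|\alpha|$, we obtain
\begin{equation}\label{L2}
\|E_{\alpha,\beta}\|_{L^2(Q\times\Gamma)}\le C\ell(Q)^{2m-|\alpha|-|\beta|}.
\end{equation}
By symmetry, \eqref{L2} also holds if $|\beta|=\nu<|\alpha|$.

Now let $|\beta|=\nu$ and let $F\in L^2$ have compact support. Put $\sigma_t=\mathbf 1_{U_t}/|U_t|$. For $e\in\C^N$, the definition of $c_\beta^\sharp$ and the identity $\langle\Pi f,g\rangle=\langle f,\Pi^*g\rangle$ show that $(-1)^\nu\Pi(\partial^\beta\sigma_te)$ converges weakly in $W^{m,2}_{\loc}$ to $(c_\beta^\sharp)^*e$ as $t\to\infty$. So, up to an element of $\cP$, the function $u=\int\partial_Y^\beta E^L(\cdot,Y)F(Y)\,dY$ is the weak limit of
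\[
(-1)^\nu\,\Pi\,\partial^\beta\Bigl(F-\sigma_t\int F\Bigr).
\]
The argument of $\Pi$ annihilates $\cP$, and $\sigma_t$ vanishes on any fixed ball for large~$t$. By \eqref{LPi}, $Lu=(-1)^\nu\partial^\beta F$. This is the first assertion of (iv).

\subsection{Higher integrability}
It remains to prove the bound in (iv), in any dimension. We may take $\ell(Q)=1$. Let $\mathcal J_\alpha$ be the set of multiindices $\gamma$ with $\nu<|\gamma|\le m$ if $|\alpha|>\nu$, and with $\nu\le|\gamma|\le m$ if $|\alpha|=\nu$. If $w\in W^{m,2}(2Q)$ and $Lw=0$ in $2Q$, then
\begin{equation}\label{sol}
\|\partial^\alpha w\|_{L^{r_1}(Q)}\le C\sum_{\gamma\in\mathcal J_\alpha}\|\partial^\gamma w\|_{L^2(2Q)}.
\end{equation}
Indeed, polynomials of degree less than $\min\{|\gamma|:\gamma\in\mathcal J_\alpha\}$ are annihilated by $L$ and by $\partial^\alpha$. After subtracting one, \eqref{sol} follows from \eqref{Meyers} and the Poincar\'e and Sobolev inequalities. The analogous bound holds for $L^*$, $\beta$, $r_2$ and~$\Gamma$.

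Let $\nu\le|\delta|\le m$. By (i), each column of $Y\mapsto\partial_Y^\delta E^L(\cdot,Y)$ lies in $L^2(2\Gamma;W^{m,2}(2Q))$. By (ii) and the first assertion of (iv), its integral against any test function on $2\Gamma$ lies in the closed subspace of solutions to $Lw=0$ in $2Q$. So it lies in that subspace for almost every~$Y$. In the same way, the columns of $\partial_X^\alpha E^L(X,\cdot)^*$ solve $L^*w=0$ in $2\Gamma$ for almost every $X\in Q$.

We apply \eqref{sol} in $Y$, then Minkowski's inequality (recall that $r_1\ge2$), and then \eqref{sol} in~$X$:
\begin{align*}
\|E_{\alpha,\beta}\|_{L_X^{r_1}(Q;L_Y^{r_2}(\Gamma))}
&\le C\sum_{\delta\in\mathcal J_\beta}\|E_{\alpha,\delta}\|_{L_X^{r_1}(Q;L_Y^2(2\Gamma))}\\
&\le C\sum_{\delta\in\mathcal J_\beta}\|E_{\alpha,\delta}\|_{L_Y^2(2\Gamma;L_X^{r_1}(Q))}
\le C\sum_{\gamma\in\mathcal J_\alpha}\sum_{\delta\in\mathcal J_\beta}\|E_{\gamma,\delta}\|_{L^2(2Q\times2\Gamma)}.
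\end{align*}
No pair in the last sum has $|\gamma|=|\delta|=\nu$. Divide $2Q$ and $2\Gamma$ into unit cubes $Q'$ and $\Gamma'$. These satisfy $\Gamma'\subset10Q'\setminus2Q'$, so by (iii) and \eqref{L2} the sum is at most~$C$. This completes the proof of Theorem~\ref{thm:E}. \qed

\end{document}
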